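\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\ \ \mbox{\rule{8pt}{8pt}}\par\medskip}
\newcommand{\ra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\pe}{\mathcal{P}}
\newcommand{\dep}{\mathcal{DP}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\title{Poincar\'e duality for strict polynomial functors\\ from a Jordan block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Cha\l upnik's theorem that the two derived adjoints of precomposition with the Frobenius twist differ by a shift. We deduce Poincar\'e duality for the groups $\Ext^*(P^{(i)},-)$ for every projective functor $P$.
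\end{abstract}

\section{Introduction}
Cha\l upnik [C3] traced the Poincar\'e duality in Ext--groups between strict polynomial functors to one fact: the left and right derived adjoints of the Frobenius twist agree up to a shift. Here we prove this fact (Theorem~2.1) by writing down the isomorphism. To a functor $F$ we attach a finite complex $\bT(F)$ whose first and last terms are both $F$. The first term identifies $\bT(F)$ with the twist of the right adjoint, and the inclusion of the last term is adjoint to the required isomorphism. The only computation is a count of Jordan blocks, made with the Koszul complex of a $p$--dimensional vector space. The duality in Ext--groups (Theorem~3.2) follows, and Section~4 points out a geometric model for the argument.

The proof in [C3] rests on the Ext--computation [FFSS, Th.~5.4], the K\"unneth formula and a bound on homological dimension. A second route, used in [C4] to recover the duality for simple functors, also yields Theorem~2.1. It constructs the Koszul duality $\Theta$, identifies $\Theta^2$ with the inverse Serre functor [Kr, C4], and shows that $\Theta$ commutes with the twist up to a shift ([C1, Prop.~2.6], [To2, Prop.~6.6], [RV, Cor.~3.11]). Our proof needs no previously computed Ext--groups, no Serre functor, and neither $\Theta$ nor its simplicial or sheaf--theoretic models.

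The complex $\bT(S^{pd})$ and the first half of Lemma~2.2 are the single twist case of a theorem of Troesch [Tr], known earlier for $p=2$ [FLS, FS]. Touz\'e [To1] made these complexes functorial on injectives and computed Ext--groups with them. We prove the case we need. The periodicity of symmetric powers behind that proof goes back, for cyclic groups, to Almkvist and Fossum [AF], and Koszul complexes are a familiar tool in that subject (see [HS]). What appears to be new is to use both ends of the complex, for arbitrary $F$, to compare the two adjoints.

\section{Cohomological shift}
We work over a field $\ka$ of characteristic $p>0$. An object of $\pe_n$ is a $\ka$--linear functor, with finite dimensional values, on the category whose objects are finite dimensional vector spaces and whose morphisms are $\Hom_{\Sigma_n}(V^{\ot n},W^{\ot n})$. We write $\dep_n$ for the bounded derived category, with $X[m]^j=X^{j+m}$. We put $F^{\#}(V):=F(V^*)^*$ and $F_U(V):=F(U\ot V)$. We take two standard facts for granted.
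\begin{itemize}
\item The Yoneda lemma [FS, Th.~2.10]: evaluation at $c^{\ot n}$, where $c\in U\ot U^*$ is the canonical element, gives $\Hom(\Gamma^n_U,F)\simeq F(U^*)$. The $\Gamma^n_U$ are projective generators of $\pe_n$, and dually the $S^n_U$ are injective cogenerators.
\item The category $\pe_n$ has finite global dimension [AB, Do]. So each object of $\dep_n$ has bounded injective and projective resolutions.
\end{itemize}
Let $\bC:\pe_d\ra\pe_{p^id}$ be given by $\bC(G)(V)=G^{(i)}(V):=G(V^{(i)})$. It is exact and faithful. Its right and left adjoints are
\[r(F)(V):=\Hom(\bC(\Gamma^d_{V^*}),F),\qquad l(F):=r(F^{\#})^{\#}.\]
The right and left adjoints $\bK^r,\bK^l:\dep_{p^id}\ra\dep_d$ of $\bC$ on derived categories [C2] are obtained by applying $r$ to injective resolutions and $l$ to projective resolutions. In particular $\bK^l(F)=\bK^r(F^{\#})^{\#}$.

For $i=1$ we shall need the unit and the counit on the generators. Let
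\[\phi:S^d(W^{(1)})\ra S^{pd}(W),\qquad \psi:\Gamma^{pd}(W)\ra\Gamma^d(W^{(1)})\]
be the $p$th power map and its dual, so that $\psi(w^{\ot pd})=(w^{(1)})^{\ot d}$. Taking $W=U\ot V$ we obtain
\[\phi:\bC(S^d_{U^{(1)}})\ra S^{pd}_U,\qquad \psi:\Gamma^{pd}_U\ra\bC(\Gamma^d_{U^{(1)}}).\]
Since $\psi(c^{\ot pd})=(c^{(1)})^{\ot d}$, the Yoneda lemma identifies the map
\[\Hom(\Gamma^d_{U^{(1)}},G)\ra\Hom(\Gamma^{pd}_U,\bC(G)),\qquad f\mapsto\bC(f)\circ\psi,\]
with the identity of $G(U^{*(1)})$. Thus $\psi$ is the unit $F\ra\bC l(F)$ at $F=\Gamma^{pd}_U$. Dually, $\phi$ is the counit $\bC r(F)\ra F$ at $F=S^{pd}_U$.

\begin{theo}[{[C3, Th.~2.1]}]
The functors $\bK^l$ and $\bK^r[2(p^i-1)d]$ from $\dep_{p^id}$ to $\dep_d$ are isomorphic.
\end{theo}
{\bf Proof: } The $i$th twist is a composite of $i$ single twists, adjoints compose, and
\[\sum_{j=0}^{i-1}2(p-1)p^jd=2(p^i-1)d.\]
So we may assume that $i=1$. Put $N:=2(p-1)d$.

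Let $A$ be the space with basis $x_0,\ldots,x_{p-1}$, where $x_j$ has {\em weight} $j$. Let $\partial$ be the Jordan block $x_0\mapsto x_1\mapsto\cdots\mapsto x_{p-1}\mapsto0$. We extend the weights additively to tensor products, and we extend $\partial$ by the Leibniz rule. In characteristic $p$ this preserves the relation $\partial^p=0$.

For $F\in\pe_{pd}$ the algebra $\End_{\Sigma_{pd}}(A^{\ot pd})$ acts on $F(A\ot V)$, naturally in $V$ and $F$. It contains $\partial$ and the projections onto the weight spaces. Hence in $\pe_{pd}$ we have
\[F_A=F^0\oplus F^1\oplus\cdots\oplus F^{p(p-1)d},\qquad \partial:F^w\ra F^{w+1},\qquad\partial^p=0.\]
We define the complex, placed in degrees $0,\ldots,N$,
\[\bT(F):=\Bigl(F^0\xrightarrow{\partial}F^1\xrightarrow{\partial^{p-1}}F^p\xrightarrow{\partial}F^{p+1}\xrightarrow{\partial^{p-1}}\cdots\xrightarrow{\partial^{p-1}}F^{p(p-1)d}\Bigr).\]
The projections of $A^{\ot pd}$ onto the lowest and the highest weight are the tensor powers of the projections of $A$ onto $\ka x_0$ and $\ka x_{p-1}$. Therefore
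\[\bT^0(F)=F_{\ka x_0}=F,\qquad \bT^N(F)=F_{\ka x_{p-1}}=F.\]
Clearly $\bT$ is exact and $\bT(F_U)=\bT(F)_U$. By taking total complexes we extend $\bT$ to a triangulated endofunctor of $\dep_{pd}$.

\begin{lem}
The following augmented complexes are exact:
\begin{enumerate}
\item $0\ra S^{d(1)}\stackrel{\phi}{\ra}\bT^0(S^{pd})\ra\cdots\ra\bT^N(S^{pd})\ra0$,
\item $0\ra\bT^0(\Gamma^{pd})\ra\cdots\ra\bT^N(\Gamma^{pd})\stackrel{\psi}{\ra}\Gamma^{d(1)}\ra0$.
\end{enumerate}
\end{lem}
{\bf Proof of the Lemma: } For a finite dimensional $\ka[\partial]/(\partial^p)$--module $M$, let $h(M)$ be the number of its Jordan blocks of size less than $p$. So $M$ is free if and only if $h(M)=0$. By inspecting one block we see that each cohomology group of the periodic complex
\[\cdots\ra M\xrightarrow{\partial}M\xrightarrow{\partial^{p-1}}M\xrightarrow{\partial}M\ra\cdots\]
has dimension $h(M)$. The long exact sequence then gives $h(M')=h(M/M')$ for every submodule $M'$ of a free module $M$. Note also that $A\ot M$ is free for every $M$, because $\partial^j(x_0\ot m)$ equals $x_j\ot m$ plus terms involving only $x_0,\ldots,x_{j-1}$.

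For $n>0$ consider the exact Koszul complex (with $S^m=0$ for $m<0$)
\[0\ra\Lambda^pA\ot S^{n-p}A\ra\cdots\ra\Lambda^1A\ot S^{n-1}A\ra S^nA\ra0.\]
For $0<j<p$ the antisymmetrizer makes $\Lambda^jA$ a direct summand of $A^{\ot j}$, so all the inner terms are free. The line $\Lambda^pA$ is killed by $\partial$. Hence $h(S^nA)=h(S^{n-p}A)$, and by induction $h(S^nA)$ is $1$ if $p\mid n$ and $0$ otherwise. When $p\mid n$, the line $\ka x_0^n$ is killed by $\partial$, and the monomials of positive weight span a complementary submodule. This line accounts for the one short block. We conclude that
\[S^*(A)=\ka[x_0^p]\oplus(\mbox{a free module spanned by the other monomials}).\]
A basis of $W$ identifies $S^*(A\ot W)$ with $S^*(A)^{\ot\dim W}$. Taking the part of degree $pd$, we obtain a decomposition of modules graded by weight
\[S^{pd}(A\ot W)=S^d(W^{(1)})\oplus(\mbox{free}),\]
in which the first summand is embedded in weight $0$ by $\phi$. The free summand contributes an exact complex to $\bT(S^{pd})(W)$, since its periodic complex is exact. This proves the first part.

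The map $x_j^*\mapsto x_{p-1-j}$ identifies $A^*$, equipped with the transpose of $\partial$, with $A$, and it reverses the order of the weights. So the dual of the last decomposition, taken for $W^*$, reads
\[\Gamma^{pd}(A\ot W)=\Gamma^d(W^{(1)})\oplus(\mbox{free}).\]
Here the first summand lies in the highest weight, where the projection onto it is $\psi$. This proves the second part.\qed

By the first part of the lemma, evaluated on $U\ot V$, the counit $\bC r(J)\ra J=\bT^0(J)$ defines a quasi--isomorphism $\bC r(J)\ra\bT(J)$ for $J=S^{pd}_U$. As the counit is natural, the same holds for all injectives, and then for bounded complexes of injectives. Thus we have an isomorphism of triangulated functors
\[\bC\bK^r\simeq\bT.\]
Now the inclusion of the last term of $\bT(F)$ is a natural map
\[\iota_F:F\ra\bT(F)[N]\simeq\bC(\bK^r(F)[N]).\]
By adjunction it corresponds to a morphism of triangulated functors
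\[\theta_F:\bK^l(F)\ra\bK^r(F)[N].\]
The $\Gamma^{pd}_U$ generate $\dep_{pd}$ under shifts, cones and direct summands, so it remains to check that $\theta_F$ is invertible for $F=\Gamma^{pd}_U$. For this $F$ the unit is $\psi$, hence
\[\bC(\theta_F)\circ\psi=\iota_F.\]
By the second part of the lemma, $\bT(F)[N]$ has cohomology only in degree $0$, and $\psi$ and $H^0(\iota_F)$ are epimorphisms with the same kernel. So $\bC(\theta_F)$ is an isomorphism. Since $\bC$ is exact and faithful on $\pe_d$, so is $\theta_F$.\qed

\section{Duality in Ext--groups}
From now on $i$ is arbitrary and $N:=2(p^i-1)d$. Recall that simple objects of $\pe_d$ are self--dual, because they are determined by their characters and $(-)^{\#}$ preserves characters [Gr, Ch.~3]. The next lemma replaces the argument with symmetric Frobenius algebras in [C3, Lemma~3.1].

\begin{lem}
If $P\in\pe_d$ is projective, then $\Hom(P,X^{\#})\simeq\Hom(P,X)^*$, naturally in $X\in\pe_d$.
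\end{lem}
{\bf Proof: } The left hand side is represented by the injective $P^{\#}$. The right hand side is also represented by an injective $J$: for $P=\Gamma^d_U$ the Yoneda lemma gives $J=S^d_U$, and the property passes to direct sums and summands. For a simple $L$ we have $L^{\#}\simeq L$, so
\[\dim\Hom(L,P^{\#})=\dim\Hom(P,L)=\dim\Hom(L,J).\]
The injectives $P^{\#}$ and $J$ thus have isomorphic socles, and so are isomorphic.\qed

\begin{theo}
Let $P\in\pe_d$ be projective. For every integer $s$ there is an isomorphism, natural in $F\in\pe_{p^id}$,
\[\Ext^s_{\pe_{p^id}}(P^{(i)},F)\simeq\Ext^{2(p^i-1)d-s}_{\pe_{p^id}}(P^{(i)},F^{\#})^*.\]
\end{theo}
{\bf Proof: } Put $X:=H^s(\bK^r(F))$. By Theorem~2.1,
\[\bK^r(F^{\#})=\bK^l(F)^{\#}\simeq(\bK^r(F)[N])^{\#},\]
so $H^{N-s}(\bK^r(F^{\#}))\simeq X^{\#}$. Since $P$ is projective, adjunction gives
\[\Ext^s(P^{(i)},F)\simeq\Hom(P,X),\qquad\Ext^{N-s}(P^{(i)},F^{\#})\simeq\Hom(P,X^{\#}).\]
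These spaces are naturally dual by Lemma~3.1.\qed

\noindent{\bf Remark:} This contains [C3, Th.~3.2], where $P$ is a simple projective or the $d$th tensor power, which is projective as well. Simplicity alone would not be enough. For the simple functor $P=I^{(1)}$, with $i=1$, $F=S^{p^2}$ and $s=0$, the left hand side is non--zero. The right hand side is $\Ext^{2p-2}(I^{(2)},S^{p^2})=0$, by Theorem~3.2 applied to the identity functor $I$ and $i=2$.\par\medskip

For self--dual $F$ the two sides involve the same graded space. This gives the following statement, which covers [C3, Cor.~3.3, Ex.~3.4].

\begin{cor}
If $P\in\pe_d$ is projective and $L\in\pe_{p^id}$ is simple, then for every $s$
\[\Ext^s_{\pe_{p^id}}(P^{(i)},L)\simeq\Ext^{2(p^i-1)d-s}_{\pe_{p^id}}(P^{(i)},L)^*.\]
\end{cor}

\section{Geometric analogy}
In [C3, Sect.~4] the functors $\bK^l,\bC,\bK^r$ are compared with the operations $j^*,j_*,j^!$ on sheaves. Our proof has a counterpart in coherent duality (see [Ha, Ch.~III, \S7]). Let $f_1,\ldots,f_c$ be a regular sequence in a commutative ring $R$, let $B:=R/(f_1,\ldots,f_c)$, and let $j$ be the corresponding closed embedding. For an $R$--module $M$, the Koszul cochain complex
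\[M\ra M^{\oplus c}\ra\cdots\ra M^{\oplus c}\ra M\]
begins and ends with $M$. For injective $M$ it has cohomology only at the left end, and for projective $M$ only at the right end. It therefore computes both $\RHom_R(B,M)$ and $(B\ot^{\mathbf{L}}_RM)[-c]$, which is the origin of the isomorphism $j^*\simeq j^![c]$. Lemma~2.2 says that $\bT$ plays the same role for the Frobenius twist, with $2(p-1)d$ in place of the codimension $c$.

\end{document}
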